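\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Sharp Lieb--Thirring constants on spheres and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the sharp Lieb--Thirring constants, and all extremal families, for divergence free vector fields on $\mathbb S^2$ with the covariant Dirichlet integral, and for functions with mean value zero on $\mathbb S^d$, $d\ge7$, and $\mathbb T^d$, $d\ge20$. In high dimensions the round sphere is shown to be the unique extremal among manifolds with $\mathrm{Ric}\ge d-1$.
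\end{abstract}
\maketitle

\section{Introduction}

The Lieb--Thirring bound \cite{LT} for the sum of the negative eigenvalues of a Schr\"odinger operator,
\begin{equation}\label{LT}
\Tr(-\Delta-V)_-\le \mathrm L_{1,d}\int_{\mathbb R^d}V^{1+d/2}dx,\qquad V\ge0,
\end{equation}
can be written as an inequality for orthonormal families:
\begin{equation}\label{orth}
\int\rho^{1+2/d}\le \mathrm k\sum_{j=1}^N\|\nabla\psi_j\|^2,\qquad \rho:=\sum_{j=1}^N|\psi_j|^2.
\end{equation}

The sharp constant for $d=1$ was found recently by Read and Schulz \cite{RS}. Combining their result with the lifting argument of \cite{LW}, they showed that in every dimension $\mathrm L_{1,d}$ is at most $2/\sqrt3$ times its semiclassical value. The semiclassical value is sharp beyond an unspecified large dimension \cite{High}. In the plane the one-bound-state constant is sharp for moments of small order \cite{FI}, but this does not cover the sum \eqref{LT}.

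Estimates of the attractor dimension for the Navier--Stokes system use \eqref{orth} for divergence free vector fields \cite{Lieb}, and have led to its study on closed manifolds, where scalar functions are taken with mean value zero. Upper bounds for $\mathrm k$ on spheres were obtained in \cite{I93,IL,ILZ,Pan,KR}. In particular, Ilyin, Laptev and Zelik \cite{ILZ} proved that $\mathrm k\le3\pi/32$ on $\mathbb S^2$ and $\mathbb T^2$, and asked whether lifting can be used on spheres. Sharp bounds for a single eigenvalue on the sphere are given in \cite{DEL}. As far as we know, the exact value of $\mathrm k$ has not been computed for any closed manifold of dimension $d\ge2$.

Our main results are the following three theorems. All functions and vector fields in them are real.

\begin{theorem}\label{T1}
Let $\{u_j\}_{j=1}^N\subset H^1(T\mathbb S^2)$ be orthonormal in $L_2$, let $\div u_j=0$, and let $\rho=\sum_j|u_j|^2$. Then
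\begin{equation}\label{S2}
\int_{\mathbb S^2}\rho^2dS\le\frac3{4\pi}\sum_{j=1}^N\|\nabla u_j\|^2
=\frac3{4\pi}\biggl(\sum_{j=1}^N\|\rot u_j\|^2-N\biggr),
\end{equation}
where $\nabla$ is the covariant derivative. Equality holds if and only if $N=3$ and the $u_j$ span the space of Killing fields.
\end{theorem}

\begin{theorem}\label{T2}
The sharp constant in \eqref{orth} for orthonormal families with mean value zero on the unit sphere and on $\mathbb T^d=[0,2\pi]^d$ is
$$
\mathrm k(\mathbb S^d)=\frac1d\left(\frac{d+1}{|\mathbb S^d|}\right)^{2/d},\quad d\ge7;
\qquad
\mathrm k(\mathbb T^d)=\frac{(2d)^{2/d}}{4\pi^2},\quad d\ge20.
$$
It is attained exactly by the orthonormal bases of the eigenspace of the first positive eigenvalue.
\end{theorem}

\begin{theorem}\label{T3}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge4000$ with $\mathrm{Ric}\ge d-1$. Then every orthonormal family in $H^1(M)$ with mean value zero satisfies
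$$
\int_M\rho^{1+2/d}dM\le\frac1d\left(\frac{d+1}{|M|}\right)^{2/d}\sum_{j=1}^N\|\nabla\psi_j\|^2.
$$
Equality holds if and only if $M$ is the unit sphere and the $\psi_j$ span the spherical harmonics of degree one.
\end{theorem}

\begin{corollary}
Let $M=\mathbb S^d$, $d\ge7$, or let $M$ be as in Theorem~\ref{T3}. Let $\Pi$ be the projection onto functions with mean value zero. Taking the Legendre transform we obtain for $V\ge0$
\begin{equation}\label{dual}
\Tr\bigl(\Pi(-\Delta-V)\Pi\bigr)_-\le\frac{2(d+1)}{|M|}\int_M\left(\frac V{d+2}\right)^{1+d/2}dM,
\end{equation}
with equality for $M=\mathbb S^d$ and $V=d+2$.
\end{corollary}

\begin{remark}
On $\mathbb S^d$ the constant in \eqref{dual} is $\frac12(d+1)!\,(d+2)^{-d/2}$ times the semiclassical one. This ratio is unbounded, so no lifting argument can give it a bound independent of the dimension. Lifting is nevertheless useful on the sphere once a zero order term is allowed, and it is a main ingredient of the proof of Theorem~\ref{T1}.
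\end{remark}

\begin{remark}
The formula for $\mathrm k(\mathbb S^d)$ is false for $d=2,3$, where the harmonics of degrees one and two together give a larger quotient. We expect it to hold for $d=4,5,6$, but have not proved this. Nor do we determine the scalar constants in dimensions two and three, or the best constant in \eqref{S2} when the term $-N$ is omitted.
\end{remark}

From now on, unless $dS$ is written, integrals and norms on a closed manifold refer to the \emph{normalized} measure, and orthonormal families are rescaled accordingly. We denote by $T$ the sum of the Dirichlet integrals of the family. It is not changed by this rescaling.

\section{Lieb--Thirring inequalities on $\mathbb S^2$}

In the normalized measure \eqref{S2} reads $\int\rho^2\le3T$. A divergence free field has the form $u=\nabla^\perp\beta$. Let $P_n$ be the projection onto the spherical harmonics of degree $n$, and let $\Lambda_n=n(n+1)$. By the Bochner formula $\|\nabla u\|^2=\|\rot u\|^2-\|u\|^2$, so that
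\begin{equation}\label{spec}
\|u\|^2=\sum_{n\ge1}\Lambda_n\|P_n\beta\|^2,\qquad
\|\nabla u\|^2-\|u\|^2=\sum_{n\ge2}(\Lambda_n-2)\Lambda_n\|P_n\beta\|^2.
\end{equation}
The Killing fields correspond to $n=1$ and have the orthonormal basis
\begin{equation}\label{Kill}
e_j=\sqrt{3/2}\,\nabla^\perp x_j,\quad j=1,2,3,\qquad |e_j|^2=\tfrac32(1-x_j^2).
\end{equation}
For this basis $\rho=3$ and $T=3$, which gives equality in \eqref{S2}.

We call $X=T-N\ge0$ the excess of a family. The first lemma below deals with large excess and the second with infinitesimal excess. We then interpolate between them.

\begin{lemma}\label{L:lift}
An orthonormal family of divergence free fields satisfies
\begin{equation}\label{lift}
\int\rho^2\le\frac4{\sqrt3}\left(T+\frac N2\right)=2\sqrt3\,N+\frac4{\sqrt3}X.
\end{equation}
\end{lemma}

\begin{proof}
It is proved in \cite[Section 2]{RS} that if $\mathcal V(y)\ge0$ is a measurable family of compact operators in a separable Hilbert space, then
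\begin{equation}\label{RS}
\Tr\left(-\frac{d^2}{dy^2}-\mathcal V\right)_-\le\frac4{3\sqrt3\,\pi}\int_{\mathbb R}\Tr\mathcal V(y)^{3/2}dy.
\end{equation}
As in \cite{LW}, we lift this bound to $\mathbb R^2$ in the presence of a smooth magnetic potential $A$. Let $0\le V\in C_0^\infty(\mathbb R^2)$, choose the gauge $A_1=0$, and take
$$
\mathcal V(y_1)=\bigl(-(\partial_2-iA_2)^2-V(y_1,\cdot)\bigr)_-.
$$
For fixed $y_1$ the potential $A_2$ can also be gauged away, so $\Tr\mathcal V(y_1)^{3/2}\le\frac3{16}\int V^2dy_2$ by \cite{LT}. The variational principle and \eqref{RS} give
$$
\Tr\bigl(-(\nabla-iA)^2-V\bigr)_-\le\frac1{4\sqrt3\,\pi}\int_{\mathbb R^2}V^2dy.
$$
For a complex orthonormal family $f_j\in C_0^\infty(\mathbb R^2)$ we take $V=2\sqrt3\,\pi\sum|f_j|^2$ and find that
\begin{equation}\label{flat}
\sqrt3\,\pi\int_{\mathbb R^2}\Bigl(\sum_j|f_j|^2\Bigr)^2dy\le\sum_j\int_{\mathbb R^2}|(\nabla-iA)f_j|^2dy.
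\end{equation}

The rotation $u\mapsto u^\perp$ makes $T\mathbb S^2$ a Hermitian line bundle, and the Levi-Civita connection is unitary. Let the $u_j$ be orthonormal with respect to $dS$. Since $u_k^\perp$ is a gradient and $\div u_j=0$, they are also orthonormal in the complex sense.

Let $y$ be the stereographic coordinate with pole $p\in\mathbb S^2$. The metric is $h^2|dy|^2$, where $h(x)=1-p\cdot x$. In an orthonormal frame on $\mathbb S^2\setminus\{p\}$ the fields $hu_j$ become an orthonormal family in $L_2(\mathbb R^2;\mathbb C)$, and the connection becomes $\nabla-iA$. The Dirichlet integral is conformally invariant, so \eqref{flat} gives
\begin{align*}
\sqrt3\,\pi\int h^2\rho^2dS&\le\sum_j\int|\nabla(hu_j)|^2dS\\
&=\int\Bigl(h^2\sum_j|\nabla u_j|^2+\tfrac12\nabla (h^2)\cdot\nabla\rho+|\nabla h|^2\rho\Bigr)dS.
\end{align*}
This holds first for smooth complex orthonormal sections vanishing near $p$. It extends to $H^1$ by continuity, since a point has zero capacity.

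We now average over $p$. The averages of $h^2$, $\nabla (h^2)$ and $|\nabla h|^2$ are $4/3$, $0$ and $2/3$. Hence $\sqrt3\,\pi\int\rho^2dS\le T+N/2$, which is \eqref{lift} after normalization.
\end{proof}

\begin{lemma}\label{L:lin}
If $b_1,b_2,b_3\in H^1$ are divergence free and orthogonal to the Killing fields, then
$$
\Bigl\|2\sum_{j=1}^3e_j\cdot b_j\Bigr\|^2\le\frac32\sum_{j=1}^3\bigl(\|\nabla b_j\|^2-\|b_j\|^2\bigr).
$$
\end{lemma}

\begin{proof}
Let $b_j=\nabla^\perp\beta_j$ and $g=\sum_j\nabla x_j\cdot\nabla\beta_j$, so that $2\sum e_j\cdot b_j=\sqrt6\,g$. For a smooth real $V$ put $h_j=-\div(V\nabla x_j)$. Then $(V,g)=\sum(h_j,\beta_j)$. By \eqref{spec} and the Cauchy inequality
$$
(V,g)^2\le R(V)\sum_j\bigl(\|\nabla b_j\|^2-\|b_j\|^2\bigr),\qquad
R(V):=\sum_{j=1}^3\sum_{n\ge2}\frac{\|P_nh_j\|^2}{(\Lambda_n-2)\Lambda_n}.
$$
The quadratic form $R$ is rotation invariant, so $R(V)=\sum_lR_l\|P_lV\|^2$ by Schur's lemma. It suffices to show that $R_l\le1/4$.

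Let $V$ be a normalized harmonic of degree $l$. Expanding $\Delta(x_jV)$ we find that
$$
P_nh_j=\tfrac12(2+\Lambda_n-\Lambda_l)P_n(x_jV).
$$
Only $n=l\pm1$ occur, with factors $l+2$ and $1-l$. The identities $\sum_j\|x_jV\|^2=1$ and $\sum_j\|\nabla(x_jV)\|^2=\Lambda_l+2$ give
$$
\sum_j\|P_{l+1}(x_jV)\|^2=\frac{l+1}{2l+1},\qquad
\sum_j\|P_{l-1}(x_jV)\|^2=\frac l{2l+1}.
$$
Therefore $R_0=0$, $R_1=1/4$, $R_2=2/25$, and for $l\ge3$
$$
R_l=\frac1{2l+1}\left(\frac{l+2}{l(l+3)}+\frac{l-1}{(l-2)(l+1)}\right)\le\frac17.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $2\sqrt3-3<0.7\,(3-4/\sqrt3)$, Lemma~\ref{L:lift} gives $\int\rho^2<3T$ whenever $X\ge0.7N$.

Write $u_j=a_j+b_j$, where $a_j$ is the projection of $u_j$ onto the Killing fields, and let $s_j=\|b_j\|^2$. By \eqref{spec} and Bessel's inequality
$$
X\ge4\sum_js_j\ge4(N-3).
$$
Thus $X\ge N$ for $N\ge4$, and we may assume that $N\le3$ and $X<0.7N$.

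An orthogonal transformation of the family preserves $\rho$ and $T$, so we may suppose that the $b_j$ are mutually orthogonal. Then so are the $a_j$. As $s_j\le X/4<1$, in suitable Cartesian coordinates $a_j=\sqrt{1-s_j}\,e_j$.

For $X/4<\alpha\le1$ we introduce the amplified family
$$
v_j=\sqrt{1-s_j/\alpha}\;e_j+\alpha^{-1/2}b_j,\qquad j=1,\dots,N.
$$
It is orthonormal and divergence free, and its excess is $X/\alpha$. Let $\rho_v=\sum|v_j|^2$ and $\rho_0=\sum_{j\le N}|e_j|^2$. Expanding the squares we obtain the identity
$$
\rho=(1-\alpha)\rho_0+\alpha\rho_v+2\sum_{j=1}^N\bigl(\sqrt{1-s_j}-\sqrt{\alpha-s_j}\bigr)e_j\cdot b_j.
$$
The function $\sqrt{1-s}-\sqrt{\alpha-s}$ is non-negative and non-decreasing in $s$. Hence, by Lemma~\ref{L:lin},
\begin{equation}\label{key}
\|\rho-N\|\le(1-\alpha)\|\rho_0-N\|+\alpha\|\rho_v-N\|+\kappa\sqrt{3X/2},
\end{equation}
where $\kappa=\sqrt{1-X/4}-\sqrt{\alpha-X/4}$. By Lemma~\ref{L:lift},
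\begin{equation}\label{var}
\|\rho_v-N\|^2\le2\sqrt3\,N-N^2+\frac{4X}{\sqrt3\,\alpha}.
\end{equation}
We have to show that $\|\rho-N\|^2\le Y:=3T-N^2$.

Let $N=1$ or $N=2$. Then $Y=2+3X$ and $X<1.4$, while $\|\rho_0-N\|^2=1/5$ by \eqref{Kill}. We take $\alpha=1/2$, so that $\kappa<0.42$. By \eqref{var} the square of the middle term in \eqref{key} is at most $0.75+1.155X\le0.385\,Y$. By the Cauchy inequality the sum of the other two terms is at most
$$
\frac1{2\sqrt5}+0.42\sqrt{3X/2}\le\left(\frac1{40}+\frac{0.42^2}2\right)^{1/2}\sqrt Y<0.34\sqrt Y.
$$
Since $\sqrt{0.385}+0.34<1$, the required inequality holds and is strict.

Let $N=3$. Then $Y=3X$ and $\rho_0=3$. If $X=0$, the $u_j$ span the Killing fields. If $X>0$, we take $\alpha=X/3$. Now \eqref{var} gives $\|\rho_v-3\|^2\le10\sqrt3-9<2.885^2$, and \eqref{key} becomes
\begin{align*}
\frac{\|\rho-3\|}{\sqrt{3X}}&\le\left(\frac{2.885}{3\sqrt3}-\frac1{\sqrt{24}}\right)\sqrt X+\frac1{\sqrt2}\sqrt{1-X/4}\\
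&\le0.703\sqrt{X/4}+\frac1{\sqrt2}\sqrt{1-X/4}\le\sqrt{0.703^2+1/2}<1.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The substitution $u_j\mapsto u_j^\perp$ gives the same sharp constant for fields with $\rot u_j=0$.
\end{remark}

\section{Lieb--Thirring inequalities on $\mathbb S^d$ and $\mathbb T^d$}

We treat the two manifolds together, multiplying the Laplacian and the Dirichlet integral on the torus by $d$. The distinct positive eigenvalues are then
$$
\lambda_n=n(n+d-1)\ \text{ on }\mathbb S^d,\qquad\lambda_n=nd\ \text{ on }\mathbb T^d,\qquad n\ge1.
$$
Let $m_n$ be their multiplicities and $N_n=m_1+\dots+m_n$. Thus $m_1=d+1$ on the sphere and $m_1=2d$ on the torus. By homogeneity, the squares of the elements of an orthonormal basis of the $n$th eigenspace add up to $m_n$ at every point. The inequality of Theorem~\ref{T2} takes the form
\begin{equation}\label{G}
\int G(\rho)\le T,\qquad G(r):=d\,r\,(r/m_1)^{2/d},
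\end{equation}
and a basis of the first eigenspace gives equality.

\begin{proof}[Proof of Theorem~\ref{T2}]
We use Rumin's pointwise method \cite{Rumin}, with sharp spectral cut-offs and also with gradual ones in the spirit of \cite{FHJN,ILZ}. To avoid any loss at the extremal family, we measure the energy from the level $d+2$, which lies in the first spectral gap. A similar splitting at a Fermi level is used in \cite{FLLS}.

Let $\psi=(\psi_1,\dots,\psi_N)$, let $\psi^{(n)}$ be its component in the $n$th eigenspace, and let $r_n=\sum_{k>n}\psi^{(k)}$. Put $w_1=\lambda_2-d-2$ and $w_n=\lambda_{n+1}-\lambda_n$ for $n\ge2$. By Parseval's identity
$$
T=\int\Bigl((d+2)\rho-2|\psi^{(1)}|^2+\sum_{n\ge1}w_n|r_n|^2\Bigr).
$$
For any finite real sequence $(\theta_n)$, Bessel's inequality gives at every point
\begin{equation}\label{Bessel}
\Bigl|\sum_n\theta_n\psi^{(n)}\Bigr|^2\le\sum_nm_n\theta_n^2.
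\end{equation}
We set
$$
t=\sqrt{\rho/m_1},\qquad y=|\psi^{(1)}|/\sqrt{m_1}\le1,\qquad Q=\frac1{m_1}\sum_{n\ge1}w_n|r_n|^2.
$$
Then
$$
T-\int G(\rho)=m_1\int\bigl(2(1-y^2)+Q-\varphi(t)\bigr),
$$
where
$$
\varphi(t):=d\,t^{2+4/d}-(d+2)t^2+2.
$$
We claim that
\begin{equation}\label{point}
2(1-y^2)+Q\ge\varphi(t),\quad\text{with strict inequality for }t\ne0,1.
\end{equation}
This proves \eqref{G}. In the case of equality it shows that the non-zero $H^1$-function $t$ takes only the values $0$ and $1$, so that $t\equiv1$. Then $N=m_1$ and $T=dN$, and the family spans the first eigenspace.

To prove \eqref{point} we note that $\varphi(1)=\varphi'(1)=0$ and that
\begin{equation}\label{phi2}
\tfrac12\varphi''(t)=\frac{(d+2)(d+4)}d\,t^{4/d}-(d+2)
\end{equation}
is increasing.

Let $t\le1$. The number $w=w_1$ equals $d$ on the sphere and $d-2$ on the torus, so $w>4(d+2)/d=\varphi''(1)/2$. The left-hand side of \eqref{point} is at least $2(1-y^2)+w(y-t)^2$, which we minimize over $y\le1$. If $t\ge1-2/w$, the minimum is $w(1-t)^2$, and \eqref{point} follows from Taylor's formula. If $t<1-2/w$, the minimum is $2-2wt^2/(w-2)$, and $d\,t^{4/d}\le d-8/w$ by Bernoulli's inequality. Hence
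$$
2-\frac{2wt^2}{w-2}-\varphi(t)=t^2\left(d-\frac4{w-2}-d\,t^{4/d}\right)\ge t^2\left(\frac8w-\frac4{w-2}\right),
$$
and the last bracket is positive since $w>4$.

Let $t>1$. We use two lower bounds for $Q$. First, \eqref{Bessel} gives $|r_n|\ge\sqrt\rho-\sqrt{N_n}$, so that
\begin{equation}\label{q}
Q\ge q(t):=\sum_{n\ge1}w_n(t-t_n)_+^2,\qquad t_n:=\sqrt{N_n/m_1}.
\end{equation}
Secondly, for a finite sequence with $\theta_1=1$ we have
$$
\psi-\sum_n\theta_n\psi^{(n)}=\sum_n(\theta_n-\theta_{n+1})r_n.
$$
By \eqref{Bessel} and the Cauchy inequality,
\begin{equation}\label{line}
\sqrt Q\ge a(t-b),\qquad
\frac1{a^2}:=\sum_n\frac{(\theta_n-\theta_{n+1})^2}{w_n},\quad
b^2:=\sum_n\frac{m_n}{m_1}\theta_n^2.
\end{equation}

The function $q$ is $C^1$, $q(1)=q'(1)=0$, and $q''=2(\lambda_n-d-2)$ on $(t_{n-1},t_n)$. By \eqref{phi2}, $q''>\varphi''$ on this interval provided that
\begin{equation}\label{crit}
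\lambda_n\ge\frac{(d+2)(d+4)}d\left(\frac{N_n}{m_1}\right)^{2/d}.
\end{equation}
We show in the Appendix that \eqref{crit} holds for all $n\ge2$ on $\mathbb S^d$, $d\ge13$, and on $\mathbb T^d$, $d\ge20$. In these cases $q>\varphi$ on $(1,\infty)$. For $\mathbb S^d$ with $7\le d\le12$ we show there that \eqref{line} gives $Q>\varphi(t)$ on an initial interval, and that $q>\varphi$ beyond it. This establishes \eqref{point}.
\end{proof}

\section{Lieb--Thirring inequalities under a Ricci bound}

Let $\mathrm{Ric}\ge d-1$ on $M$. We have to prove \eqref{G} with $m_1=d+1$. In this section $\lambda_n$ and $m_n$ refer to $\mathbb S^d$, with $\lambda_0=0$ and $m_0=1$. We use the following known facts.

\begin{enumerate}
\item[(a)] The first positive eigenvalue of $A=-\Delta$ is at least $d$, with equality only for the unit sphere (Lichnerowicz, Obata \cite{Obata}).
\item[(b)] The eigenvalues $\mu_k$ and orthonormal eigenfunctions $\phi_k$ of $A$ satisfy, for all $x\in M$ and $\tau>0$ (see \cite{BBG}),
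$$
\sum_ke^{-\tau\mu_k}\phi_k(x)^2\le Z(\tau):=\sum_{n\ge0}m_ne^{-\tau\lambda_n}.
$$
\item[(c)] For $2<p\le2d/(d-2)$ one has $\|g\|_{L_p}^2\le\|g\|^2+\frac{p-2}d\|\nabla g\|^2$ (see \cite{BV}).
\item[(d)] The map $S\mapsto(SS^{\mathsf T})^{1/2}$ on matrices is $\sqrt2$-Lipschitz in the Hilbert--Schmidt norm $|\cdot|$ (see \cite{AY}).
\end{enumerate}

The excess is now $X=T-dN$, and $X\ge0$ by (a). The next lemma takes the place of the addition theorem for spherical harmonics. Its proof uses a connection familiar from eigenvalue pinching, see \cite{Aubry}.

\begin{lemma}\label{L:rig}
Let $I=\|\nabla\sqrt\rho\|^2$. Then
\begin{equation}\label{r1}
I\le d+1-N+8\sqrt{(d+1)X}+16X.
\end{equation}
If $N\ge d+1$, then also
\begin{equation}\label{r2}
N-d-1\le4X/d,\qquad I\le32X.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that the $\psi_j$ are smooth. We equip $\mathbb R\oplus TM$ with the metric connection
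$$
D_Y(f,v)=(Yf-v\cdot Y,\ \nabla_Yv+fY).
$$
If $\mathbf g$ denotes the metric, the Bochner formula gives
$$
\|D(f,\nabla f)\|^2=\|\nabla^2f+f\mathbf g\|^2\le\bigl((A-d)(A-1)f,f\bigr).
$$

Let $c=\sqrt{d+1}$ and $f_j=c(A+1)^{-1/2}\psi_j$. Let $S$ and $\widetilde S$ be the $N\times(d+1)$ matrices whose rows, in an orthonormal frame, are $(\psi_j,\nabla\psi_j)$ and $(f_j,\nabla f_j)$. By (a) and the spectral theorem,
$$
\int\widetilde S\widetilde S^{\mathsf T}=c^2\,\mathrm{Id},\qquad
\int|D\widetilde S|^2\le c^2X,
$$
$$
\int|S-\widetilde S|^2=\sum_j\|(\sqrt{A+1}-c)\psi_j\|^2\le X.
$$

The $N\times N$ matrix $F=(\widetilde S\widetilde S^{\mathsf T})^{1/2}$ does not depend on the frame of $\mathbb R\oplus TM$. Using a frame parallel along a curve, we see from (d) that $|\nabla F|^2\le2|D\widetilde S|^2$. Let $\overline F=\int F$. Since $c^2-\overline F^2=\int(F-\overline F)^2\ge0$, we have $0\le\overline F\le c$. Therefore, by (a) applied to the entries of $F$,
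\begin{equation}\label{F}
\int|F-c|^2=2\Tr(c^2-c\overline F)\le2\Tr(c^2-\overline F^2)=2\int|F-\overline F|^2\le\frac{4c^2X}d.
\end{equation}
As $\operatorname{rank}F\le d+1$, this proves the first inequality in \eqref{r2}. It also shows that $\varepsilon:=|S-\widetilde S|+|F-c|$ satisfies $\|\varepsilon\|\le4\sqrt X$.

Where $\rho>0$ put $\omega=\psi/|\psi|\in\mathbb R^N$, so that $\partial_i\sqrt\rho=\omega\cdot\partial_i\psi$. Then
$$
\bigl(\rho+|\nabla\sqrt\rho|^2\bigr)^{1/2}=|S^{\mathsf T}\omega|\le|F\omega|+|S-\widetilde S|\le c+\varepsilon.
$$
Hence $\sqrt{N+I}\le c+4\sqrt X$, which is \eqref{r1}.

If $N\ge d+1$, then at each point $\widetilde S=FU$, where $U$ has orthonormal columns $U_0,\dots,U_d$. Thus $S=cU+R$ with $|R|\le\varepsilon$. Since $cU_0+R_0=\psi$ is parallel to $\omega$,
$$
c^2\sum_{i=1}^d(\omega\cdot U_i)^2\le c^2\bigl(1-(\omega\cdot U_0)^2\bigr)\le|R_0|^2.
$$
It follows that $|\nabla\sqrt\rho|\le|R_0|+(\sum_{i\ge1}|R_i|^2)^{1/2}\le\sqrt2\,\varepsilon$, and $I\le32X$.
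\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $B(E)=\inf_{\tau>0}e^{\tau E}Z(\tau)$. By (b) and Bessel's inequality, the spectral component of $\psi$ in $(0,E]$ has pointwise length at most $\sqrt{B(E)}$. Arguing as for \eqref{q}, we obtain
\begin{equation}\label{Rum}
X\ge\int_M\int_d^\infty\bigl(\sqrt\rho-\sqrt{B(E)}\bigr)_+^2dE.
\end{equation}
At a point where $\rho>0$, define $s$ by
$$
G(\rho)=\bigl(d+30+(s-1)d/8\bigr)\rho.
$$
If $s>1$, then $B(sd)\le\rho/4$ by Lemma~\ref{L:heat} in the Appendix, and the inner integral in \eqref{Rum} is at least $(s-1)d\,\rho/4$. For $s\le1$ this lower bound is trivial. Hence
$$
\int G(\rho)\le(d+30)N+X/2,
$$
which is less than $T$ if $X>60N$.

Let $X\le60N$ and $\nu=N/(d+1)$. Applying (c) to $g=\sqrt\rho$ with $p=2+4/d$ we get
$$
\int G(\rho)\le dN\,\nu^{2/d}\left(1+\frac{4I}{d^2N}\right)^{1+2/d}.
$$
We compare this with $T=dN(1+X/(dN))$ by taking logarithms. Since $\log(1+x)\ge x/2$ on $[0,1]$, the strict inequality $\int G(\rho)<T$ follows from
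\begin{equation}\label{last}
2N\log\nu+5I/d<X/2.
\end{equation}

Let $N\ge d+1$. By \eqref{r2}, $N\le d+1+240N/d$, so $\nu\le2$. The left-hand side of \eqref{last} is therefore at most
$$
2\nu(N-d-1)+160X/d\le176X/d.
$$
This proves \eqref{last} if $X>0$. If $X=0$, then $M$ is the unit sphere by (a), and the family is a basis of the first eigenspace.

Let $N\le d$ and $k=d+1-N$. We have $2N\log\nu+5k/d\le-1/2$. Indeed, for $N\ge6$ we use $\log\nu\le-k/(d+1)$, $5/d\le N/(d+1)$ and $Nk\ge d$, while for $N\le5$ we use $\nu\le1/800$. By \eqref{r1}, the left-hand side of \eqref{last} is at most
$$
-\frac12+\frac{40\sqrt{(d+1)X}}d+\frac{80X}d\le-\frac12+\frac{1600(d+1)}{d^2}+\frac X4+\frac{80X}d<\frac X2,
$$
since $d\ge4000$.
\end{proof}

\section{Appendix. Estimates of the spectral sums}

\subsection*{Estimates for the sphere}
We have $w_1=d$, $w_n=2n+d$ for $n\ge2$, and
$$
N_n+1=\frac2{d!}\left(n+\frac d2\right)\prod_{k=1}^{d-1}(n+k).
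$$
The $d$ shifts $d/2,1,\dots,d-1$ lie in $[1,d-1]$ and have mean $d/2$. By convexity, the logarithmic derivative in $n$ of $(N_n+1)^{2/d}$ is at most $\frac1{n+1}+\frac1{n+d-1}$, which is less than that of $\lambda_n$. Hence \eqref{crit} holds for all $n\ge n_0$ as soon as
$$
C:=\frac{(d+2)(d+4)}d\left(\frac{N_{n_0}+1}{d+1}\right)^{2/d}\le\lambda_{n_0}.
$$
This is so for the following values.
$$
\begin{array}{c|ccccccc}
d&7&8&9&10&11&12&13\\\hline
n_0&7&4&4&3&3&3&2\\
N_{n_0}+1&5148&660&935&352&442&546&119\\
C<&89.8&43.9&43.6&33.7&34.2&34.9&27.3\\
\lambda_{n_0}&91&44&48&36&39&42&28
\end{array}
$$
For $n_0=2$ the condition reads
$$
\left(\frac{d+4}2\right)^{2/d}\le\frac{2d(d+1)}{(d+2)(d+4)}.
$$
The left-hand side decreases with $d$ and the right-hand side increases, so all $d\ge13$ are covered.

Let $7\le d\le12$. The function $\sqrt\varphi$ is convex on $[1,\infty)$, because $2\varphi\varphi''-\varphi'^2$ vanishes at $t=1$ and has derivative $2\varphi\varphi'''\ge0$. It is therefore enough to check $a(t-b)>\sqrt{\varphi(t)}$ at the ends of an interval. In the first row of each table below both sides vanish at $t=1$, and only the right end matters. The values of $a$ are rounded down, and those of $b$ and $\sqrt\varphi$ are rounded up.

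For $d=7$ we have $(m_1,\dots,m_6)=(8,35,112,294,672,1386)$, and \eqref{line} gives
$$
\begin{array}{c|l|c|c|c}
\text{interval}&(\theta_1,\theta_2,\dots)&a&b&\sqrt\varphi\text{ at the right end}\\\hline
{[1,\,1.5]}&(1)&2.64&1&1.27\\
{[1.5,\,2.5]}&(1,\,0.2)&3.24&1.09&4.43\\
{[2.5,\,5]}&(1,\,0.4,\,0.1)&4.06&1.36&14.70\\
{[5,\,10]}&(1,\,0.7,\,0.4,\,0.1)&5.90&2.40&41.4\\
{[10,\,18]}&(1,\,0.8,\,0.5,\,0.2)&6.52&2.97&94.5
\end{array}
$$
Thus $Q>\varphi(t)$ on $(1,18]$. Furthermore,
$$
q(18)>9400>\varphi(18),\qquad q'(18)>1470>\varphi'(18).
$$
Since $t_6<18$, we have $q''>\varphi''$ almost everywhere on $[18,\infty)$, and so $q>\varphi$ there.

Let $8\le d\le12$. For $t>1$ both $\varphi(t)$ and $\varphi'(t)=2(d+2)t(t^{4/d}-1)$ decrease with $d$, because $d(t^{4/d}-1)$ does. The numbers $w_n$, $m_2/m_1=d(d+3)/(2d+2)$ and $m_3/m_1=d(d+5)/6$ increase with $d$. We may therefore evaluate $a$ and $\varphi$ at $d=8$, and $b$ at $d=12$:
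$$
\begin{array}{c|l|c|c|c}
\text{interval}&(\theta_1,\theta_2,\dots)&a&b&\sqrt\varphi\text{ at the right end}\\\hline
{[1,\,1.5]}&(1)&2.82&1&1.25\\
{[1.5,\,3]}&(1,\,0.2)&3.46&1.131&6.06\\
{[3,\,6]}&(1,\,0.4,\,0.1)&4.33&1.57&18.65
\end{array}
$$
Thus $Q>\varphi(t)$ on $(1,6]$. For $d=8$ we have
$$
q(6)>372>\varphi(6),\qquad q'(6)>198>\varphi'(6).
$$
For $9\le d\le12$ we have $t_2<2.82$, and the first two terms of $q$ give
$$
q(6)>356>\varphi(6),\qquad q'(6)>172>\varphi'(6).
$$
In all these cases $t_{n_0-1}<6$, so $q>\varphi$ on $[6,\infty)$.

\subsection*{Estimates for the torus}
Here $N_n$ is the number of $k\in\mathbb Z^d$ with $0<|k|^2\le n$. Since $((1+2/d)(1+4/d))^{d/2}<e^3$, inequality \eqref{crit} follows from
$$
N_n\le2d\,e^{-3}n^{d/2}.
$$
Let $d\ge20$. For $n=2$ this holds because $N_2=2d^2$. For $n\ge3$ it suffices to show that $N_n\le n^{d/2}$. With $\vartheta(\tau)=\sum_{k\in\mathbb Z}e^{-\tau k^2}$ we have for all $\tau>0$
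$$
N_n^{1/d}\le e^{\tau n/20}\vartheta(\tau).
$$
For $3\le n\le7$ we take $\tau=2$ and use $\vartheta(2)<1.272$ and $1.272\,e^{n/10}<\sqrt n$. For $n>7$ we take $\tau=10/n$. The Poisson summation formula gives
$$
e^{1/2}\vartheta(10/n)=e^{1/2}\sqrt{\pi n/10}\;\vartheta(\pi^2n/10)<0.93\sqrt n.
$$

\subsection*{Estimate for the heat trace}
\begin{lemma}\label{L:heat}
Let $d\ge4000$, $s>1$ and $\eta=30/d+(s-1)/8$. Then
$$
4B(sd)\le(d+1)(1+\eta)^{d/2}.
$$
\end{lemma}

\begin{proof}
We use the generating function $\sum_{n\ge0}m_nz^n=(1+z)(1-z)^{-d}$.

Let $s\le128$. Taking $\tau=(\log d)/d$ and using $\lambda_n\ge nd$ we obtain
$$
B(sd)\le d^s(1+1/d)(1-1/d)^{-d}\le3d^s.
$$
On the other hand $\eta\le16$, so that $\log(1+\eta)\ge\eta/6$ and
$$
(1+\eta)^{d/2}\ge e^{5/2+(s-1)d/96}\ge12\,d^{s-1}.
$$

Let $s>128$ and $E=sd$. We take $\tau=d/(2E)$ and use $\lambda_n\ge n^2\ge2n\sqrt E-E$ together with $(1-e^{-x})^{-1}\le1+1/x$. This gives
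$$
B(E)\le2e^d\bigl(1+\sqrt{s/d}\bigr)^d\le2\bigl(15(1+s/d)\bigr)^{d/2}\le2(s/8)^{d/2}.
$$
It remains to observe that $s/8\le1+\eta$ and $8\le d+1$.
\end{proof}

\end{document}
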